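\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\IQ}{\mathbf Q}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\IC}{\mathbf C}
\newcommand{\IA}{\mathbf A}
\newcommand{\IP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hen}{\mathrm{h}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
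\DeclareMathOperator{\Hom}{Hom}

\title{On varieties which are $\IQ$-factorial in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over a universal domain, the varieties whose henselian local rings have no rational Chow groups in positive codimension. They are those which satisfy motivic Poincar\'e duality and, in characteristic zero, a vanishing condition on their Du Bois complexes. It follows that this form of $\IQ$-factoriality is open and is preserved by products. For Zariski local rings, the product theorem fails in codimension two.
\end{abstract}

\maketitle

\section*{Introduction}

A normal local ring is $\IQ$-factorial when its cycles of codimension one are torsion modulo rational equivalence. Following Claborn and Fossum~\cite{CF}, one can ask the same of the cycles of every positive codimension. We call a local ring $R$ with irreducible spectrum \emph{Chow-trivial} when this holds. In terms of modules, it means that $G_0(R)\otimes\IQ=\IQ$. Boissi\`ere, Gabber and Serman~\cite{BGS} proved that $\IQ$-factoriality is an open condition on a variety, and that it is preserved by products unless the base field is algebraic over a finite field. Their proofs rest on the Picard variety and on the finite generation of the N\'eron--Severi group, and neither tool is available for cycles of higher codimension.

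Throughout, $k$ is an algebraically closed field of infinite transcendence degree over its prime field, for instance $\IC$. A variety is an integral separated scheme of finite type over $k$. We say that a variety $X$ is \emph{totally $\IQ$-factorial} at a point $x$ if the strict henselization of $X$ at every generization of $x$ is Chow-trivial.

Our main result identifies these singularities.

\begin{theo}
Let $X$ be a variety of dimension $n$. The following conditions are equivalent:
\begin{enumerate}
\item the henselization of $X$ at every closed point is Chow-trivial;
\item $X$ is totally $\IQ$-factorial;
\item every local ring of every smooth $X$-scheme is Chow-trivial;
\item the fundamental class $\IQ_X(n)[2n]\to\omega_X$, with values in the dualizing motive, is an isomorphism and, if $k$ has characteristic zero, the Du Bois complexes satisfy $\cH^a(\DB^b_X)=0$ for all $a>b$.
\end{enumerate}
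\end{theo}

A hypothesis on finitely generated modules thus controls the local topology and the local motive of $X$. Such a variety is a rational homology manifold, its rational Chow groups carry an intersection product, and its motive is a Chow motive if it is proper. No conjecture on algebraic cycles is used, and no assumption is made on the singular locus. Condition (4) also gives the two theorems of~\cite{BGS} a counterpart in all codimensions.

\begin{theo}
The totally $\IQ$-factorial locus of a variety is open. The totally $\IQ$-factorial locus of $X\times_kY$ is the product of those of $X$ and $Y$.
\end{theo}

The surprise in~\cite{BGS} was that, for divisors, one can work with Zariski local rings and need not henselize. This turns out to be special to codimension one.

\begin{theo}
There are factorial hypersurfaces $X,Y\subset\IA^4_\IC$, all of whose local rings are Chow-trivial, such that some local ring of $X\times Y$ has a cycle class of codimension two and of infinite order.
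\end{theo}

For a normal complex surface, condition (1) characterizes rational singularities (see Lipman~\cite{lipman}). The first theorem extends this to all dimensions. It is also a local form of the principle, due to Mumford~\cite{mumford}, Bloch and Srinivas~\cite{BS} and Jannsen~\cite{jannsen}, that a smooth projective variety with small Chow groups has small cohomology. Dao, Iyama, Takahashi and Vial~\cite{DITV} applied that principle to Grothendieck groups of cones. Singular varieties with a rational intersection theory were studied by Vistoli~\cite{vistoli} and Kimura~\cite{kimura} under the name of Alexander schemes. The relation between Du Bois complexes and $K$-theory is due to Corti\~nas, Haesemeyer, Schlichting, Walker and Weibel (see~\cite{CHW,CHWW}, and~\cite{shen} for recent applications). Negative $K$-groups of singularities and Chow groups of their resolutions are compared with Hodge theory in~\cite{BPS,burke}. We work with rational coefficients only, and we do not decide whether the locus where the Zariski local ring is Chow-trivial is open.

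The failure of Poincar\'e duality on $X$ is measured by a motive $N_X$, which is self-dual up to an odd shift. It therefore vanishes as soon as its weights are positive. Chow-triviality, combined with Drinfeld's theorem on $K_{-1}$ of henselian rings, forces the negative $K$-groups to vanish over every extension of $k$. This gives both the positivity of the weights and the vanishing for Du Bois complexes. Sections~\ref{sec:def} to~\ref{sec:DB} collect the tools. The first two theorems are proved in Sections~\ref{sec:open} and~\ref{sec:prod}, and the third in Section~\ref{sec:zar}.

\section{Chow-trivial local rings}\label{sec:def}

\subsection{}
From now on Chow groups, Grothendieck groups and $K$-groups are \emph{tensored with $\IQ$}. The local rings $R$ that we consider are the local rings of equidimensional schemes of finite type over a field, their henselizations and their strict henselizations. The groups $G_0(R)$ and $\CH_*(R)$ are the colimits of the corresponding groups of Zariski or \'etale neighbourhoods. They are isomorphic by the Riemann--Roch theorem~\cite[\S18.3]{fulton}.

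The ring $R$ is Chow-trivial exactly when these vector spaces have dimension one. They are then spanned by $[R]$. Every localization of a Chow-trivial ring is Chow-trivial, since restriction is surjective on Chow groups.

\begin{lemma}\label{lem:field}
Let $X$ be an equidimensional scheme of finite type over $k$, and let $L$ be an algebraically closed extension of $k$.
\begin{enumerate}
\item If $x\in X(k)$ and $\cO^\hen_{X,x}$ is Chow-trivial, then so is $\cO^\hen_{X_L,x}$.
\item If the henselizations of $X$ at all closed points are Chow-trivial, then the same holds for $X_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a model $X_0$ of $X$ over an algebraically closed subfield $k_0\subset k$ of finite transcendence degree. Every point of $X_0$ is the image of a $k$-point. It is therefore enough to prove the following: if $\Omega\supset k_0$ is algebraically closed of infinite transcendence degree and $y\in X_0(\Omega)$, then the Chow-triviality of $\cO^\hen_{(X_0)_\Omega,y}$ depends only on the image $y_0$ of $y$ in $X_0$.

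Let $k_1$ be an algebraic closure of $k_0(y_0)$, so that $y$ is defined over $k_1$. For an algebraically closed extension $E$ of $k_1$, put $G(E)=G_0(\cO^\hen_{(X_0)_E,y})$. This functor commutes with filtered unions. Consider the following condition: for every $E$ of finite transcendence degree and every $\alpha\in G(E)$, there is an extension $E'\supset E$ of finite transcendence degree over which $\alpha$ becomes a multiple of the class of the ring. Every such $E$ embeds in $\Omega$ over $k_1$, and every embedding of $E$ extends to $E'$. So the condition is equivalent to $\dim G(\Omega)=1$, and it does not involve $\Omega$.
\end{proof}

\begin{lemma}\label{lem:closed}
A variety whose henselizations at all closed points are Chow-trivial is totally $\IQ$-factorial.
\end{lemma}

\begin{proof}
Let $p$ be a point of the variety $X$, and put $A=\cO^\sh_{X,p}$. A class in $G_0(A)$ comes from a class $\alpha\in G_0(W)$, where $W$ is an affine \'etale neighbourhood of a geometric point $\Spec L\to X$ over $p$. Let $y\in W_L$ be the corresponding closed point. By Lemma~\ref{lem:field}, there is $c\in\IQ$ such that $\alpha-c[\cO_W]$ vanishes on an \'etale neighbourhood of $y$ in $W_L$. Spreading out over a smooth $k$-subalgebra of $L$, we find that it vanishes on a smooth affine $W$-scheme $T$ to which the geometric point lifts.

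As $A$ is strictly henselian, $T\times_W\Spec A\to\Spec A$ has a section. This section is a regular immersion, so it provides a left inverse to $G_0(A)\to G_0(T\times_W\Spec A)$. Hence $\alpha=c[A]$ in $G_0(A)$.
\end{proof}

\section{Motivic duality}\label{sec:motives}

\subsection{}\label{sub:DM}
In this section and the next one, schemes are separated, equidimensional and of finite type over an arbitrary field $E$. We write $\DM(X)$ for the category of constructible motives over $X$ with rational coefficients~\cite[\S\S14--15]{CD}. Its unit is $\IQ_X$, and we put $\omega_X=a^!\IQ$, where $a\colon X\to\Spec E$. Besides the six operations, we use the following facts.
\begin{itemize}
\item Groups of morphisms commute with limits of schemes along affine transition maps. Pull-back along a surjective morphism is conservative, and pull-back along an algebraic extension of fields is faithful~\cite[\S14.3]{CD}.
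\item The functor $D_X=\underline{\Hom}(-,\omega_X)$ is an involution and commutes with proper direct images~\cite[\S15.2]{CD}. Over the base field we write $N^\vee$ for the dual of $N$.
\item One has $\omega_{X\times Y}\cong\omega_X\boxtimes\omega_Y$~\cite[\S1.2]{JY}.
\item One has $\Hom(\IQ_X(j)[2j+m],\omega_X)=\CH_j(X,m)$. This is $\CH_j(X)$ for $m=0$, and zero for $m<0$~\cite[\S8]{CD2}.
\item There is a natural isomorphism $KH_m(X)\cong\bigoplus_i\Hom(\IQ_X,\IQ_X(i)[2i-m])$ preserving units, where $KH$ is homotopy $K$-theory (\cite{cisinski} and \cite[\S14.2]{CD}).
\end{itemize}

\subsection{}\label{sub:N}
Let $n=\dim X$. The fundamental cycle defines a morphism $\eta_X$, and we choose a triangle
\[
\IQ_X\xrightarrow{\ \eta_X\ }\omega_X(-n)[-2n]\longrightarrow N_X\longrightarrow\IQ_X[1].
\]
We say that $X$ satisfies \emph{condition} (D) at a point if $N_X$ vanishes in a neighbourhood of it. This is the case at smooth points, by purity.

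For $M\in\DM(X)$, put $h_m(X,M)=\bigoplus_i\Hom(\IQ_X,M(i)[2i-m])$. The triangle gives an exact sequence
\begin{equation}\label{eq:les}
h_1(X,N_X)\to KH_0(X)\to\CH_*(X)\to h_0(X,N_X)\to KH_{-1}(X)\to0,
\end{equation}
in which $1\in KH_0(X)$ is sent to $[X]$, and isomorphisms
\begin{equation}\label{eq:neg}
h_m(X,N_X)\cong KH_{m-1}(X)\qquad(m<0).
\end{equation}
Both are compatible with \'etale pull-back.

We shall use three kinds of base change $u\colon X'\to X$: smooth morphisms, extensions of the base field, and the inclusion of the generic fibre of a dominant morphism from an irreducible $X$ to $\IA^s_E$. In the last case $X'$ is regarded as a scheme over $E(t_1,\dots,t_s)$. The functors $f^!$ commute with smooth base change, with its limits, and with radicial base change~\cite[\S\S4.3--4.4 and 14.3]{CD}. So in each case $u^*$ preserves the normalized object $\omega(-n)[-2n]$ and its fundamental class, and $u^*N_X\cong N_{X'}$.

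\begin{lemma}\label{lem:dual}
If $X$ is irreducible of dimension $n$, then $D_X(N_X)\cong N_X(n)[2n-1]$.
\end{lemma}

\begin{proof}
The dual of $\eta_X$ is a non-zero morphism $\IQ_X(n)[2n]\to\omega_X$. These morphisms form the line $\CH_n(X)$, so it is a non-zero multiple of $\eta_X(n)[2n]$. Its fibre $D_X(N_X)$ is therefore $N_X(n)[2n-1]$.
\end{proof}

The next statement uses the Chow weight structure. The idea of detecting weights over extensions of the base field is that of Bondarko and Sosnilo~\cite{BoS}.

\begin{prop}\label{prop:weight}
Let $N\in\DM(k)$ be such that $N^\vee\cong N(n)[2n-1]$ for some $n$. Assume that $h_m(\Spec L,N_L)=0$ for all $m\leq0$ and all algebraically closed extensions $L$ of $k$. Then $N=0$.
\end{prop}

\begin{proof}
Fix $m\leq0$ and write $h(T)=h_m(T,N_T)$. By~\ref{sub:DM}, $h$ vanishes on all extensions of $k$. Hence every class in $h(T)$, for $T$ smooth over $k$, vanishes on a dense open subset.

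We claim that $h(T)=0$. Suppose that $\alpha\in h(T)$ vanishes on an open subset $U\neq T$. Choose a smooth, irreducible, non-empty open subset $Z$ of $T\setminus U$, and let $U'$ be the open set $U\cup Z$. Since $h$ includes all the twists, the Gysin sequence reads $h(Z)\to h(U')\to h(U)$. So $\alpha_{|U'}$ comes from a class on $Z$, and it vanishes after shrinking $Z$. The claim follows by noetherian induction.

Let $\DM_{\leq0}$ (resp.\ $\DM_{\geq1}$) be the closure, under extensions and direct summands, of the objects $P[m]$, where $P$ is a Chow motive and $m\leq0$ (resp.\ $m\geq1$). The claim, applied to smooth projective varieties, shows that $\Hom(A,N)=0$ for all $A\in\DM_{\leq0}$. By~\cite{bondarko,hebert}, there is a triangle $A\to N\to B\to A[1]$ with $A\in\DM_{\leq0}$ and $B\in\DM_{\geq1}$. Its first arrow is zero, so $N$ is a direct summand of $B$. The dual of a Chow motive is a Chow motive, hence $N\cong N^\vee(-n)[-2n][1]$ lies in $\DM_{\leq0}$. Therefore $\Hom(N,N)=0$.
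\end{proof}

\section{Du Bois complexes and negative $K$-theory}\label{sec:DB}

\subsection{}
Assume that $E$ has characteristic zero, and let $\epsilon\colon X_\bullet\to X$ be a proper hypercovering by smooth schemes. The Du Bois complexes $\DB^b_X=R\epsilon_*\Omega^b_{X_\bullet/E}$ have coherent cohomology sheaves, and only finitely many of these are non-zero. We say that $X$ satisfies \emph{condition} (V) at $x$ if
\[
\cH^a(\DB^b_X)_x=0\qquad\text{for all }a>b.
\]
This is an open condition. In positive characteristic we declare (V) to be always satisfied. We write $X^\circ$ for the open subset of $X$ where both (D) and (V) hold.

We also need the complexes $\DB^b_{X/\IQ}=R\epsilon_*\Omega^b_{X_\bullet/\IQ}$. They have quasi-coherent cohomology, they commute with \'etale base change, and they compute the cdh cohomology of $\Omega^b_{/\IQ}$ (see~\cite[\S2.1]{shen}).

\begin{lemma}\label{lem:V}
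Assume that $E$ has characteristic zero.
\begin{enumerate}
\item Condition \textup{(V)} holds at $x$ if and only if $\cH^a(\DB^b_{X/\IQ})_x=0$ for all $a>b$.
\item The locus where $X\times Y$ satisfies \textup{(V)} is the product of the corresponding loci of $X$ and $Y$.
\item For each base change $u\colon X'\to X$ of~\ref{sub:N}, condition \textup{(V)} holds at $x'\in X'$ if and only if it holds at $u(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\DB^b_{X/\IQ}$ has a finite decreasing filtration with graded pieces $\Omega^j_{E/\IQ}\otimes_E\DB^{b-j}_X$, for $0\leq j\leq b$. This proves the direct implication in (1). If (V) fails at $x$, choose $(a,b)$ with $\cH^a(\DB^b_X)_x\neq0$ and $a-b$ maximal. The pieces with $j>0$ then have no $\cH^{a+1}$ at $x$. So $\cH^a(\DB^b_{X/\IQ})_x\to\cH^a(\DB^b_X)_x$ is surjective, which proves the converse.

The product of two hypercoverings gives $\DB^b_{X\times Y}\cong\bigoplus_{b'+b''=b}\DB^{b'}_X\boxtimes\DB^{b''}_Y$. This implies (2), because $\cH^0(\DB^0)$ has full support.

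For a smooth morphism, (3) follows from (2) and \'etale base change. For an extension of fields it follows from flat base change. For a generic fibre it follows from (1), since $\DB^b_{X'/\IQ}$ is the restriction of $\DB^b_{X/\IQ}$.
\end{proof}

\subsection{}
Let $F_m(X)$ be the $m$-th rational homotopy group of the cofibre of $K(X)\to KH(X)$, where $K$ is non-connective $K$-theory. There is an exact sequence
\begin{equation}\label{eq:F}
K_m(X)\to KH_m(X)\to F_m(X)\to K_{m-1}(X)\to KH_{m-1}(X).
\end{equation}
These functors are defined on all rings and commute with filtered colimits. The first assertion below is contained in~\cite{CHW}, and the second follows from the same computation.

\begin{prop}\label{prop:F}
Let $X$ be affine.
\begin{enumerate}
\item $X$ satisfies \textup{(V)} if and only if $F_m(X)=0$ for all $m\leq0$.
\item Assume that \textup{(V)} holds outside a closed point $x$. Let $W\to X$ be an affine \'etale morphism which is an isomorphism over $x$. Then $F_m(X)\to F_m(W)$ is bijective for $m\leq0$.
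\end{enumerate}
\end{prop}

\begin{proof}
In characteristic $p$ all the groups $F_m$ vanish, because $K$ and $KH$ agree after inverting $p$~\cite{weibel}. Assume that the characteristic is zero. Write $HH^\cdh_m$ and $HC^\cdh_m$ for the homotopy groups of cdh-sheafified Hochschild and cyclic homology over $\IQ$. The cyclic homology of a ring vanishes in negative degrees, so \cite[Theorems 1.6 and 2.2]{CHW} give natural isomorphisms
\[
F_m(X)\cong HC^\cdh_{m-1}(X)\quad(m\leq0),\qquad
HH^\cdh_m(X)\cong\bigoplus_bH^{b-m}(X,\DB^b_{X/\IQ}).
\]
They also show that $HH^\cdh_m(X)$ and $HC^\cdh_m(X)$ vanish for $m<-\dim X$. Consider Connes' exact sequence
\[
HC^\cdh_{m-1}\to HH^\cdh_m\to HC^\cdh_m\to HC^\cdh_{m-2}\to HH^\cdh_{m-1}.
\]
By ascending induction on $m$, $HC^\cdh(X)$ vanishes in negative degrees if and only if $HH^\cdh(X)$ does. With Lemma~\ref{lem:V}(1), this proves (1).

In the situation of (2), the $\cO(X)$-modules $HH^\cdh_m(X)$ with $m<0$ are supported at $x$. They are thus unchanged by tensoring with $\cO(W)$, and $HH^\cdh_m(X)\cong HH^\cdh_m(W)$ for $m<0$. The same induction and the five lemma give the corresponding statement for $HC^\cdh$.
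\end{proof}

\begin{lemma}\label{lem:negK}
Let $X$ be affine. Assume that $K_{-1}(X_L)=0$ for every algebraically closed extension $L$ of $E$. Then, for every extension $L$ of $E$, one has $KH_m(X_L)=0$ for $m<0$ and $F_m(X_L)=0$ for $m\leq0$.
\end{lemma}

\begin{proof}
By a transfer argument, $K_{-1}(X_L)=0$ for every extension $L$.

We recall a standard fact: if $Y$ is a scheme over $L$ and $U\subset\IA^1_L$ is a non-empty open subset, then $K_m(Y\times U)\to K_m(Y_{L(t)})$ is injective. By localization and excision~\cite{TT}, it suffices to see that a class in $K_m(Y\times\IP^1)$ supported over a finite closed subset of $\IA^1$ vanishes on $Y\times\IA^1$. Write this class as $\alpha+\beta\cdot[\cO_\infty]$, with $\alpha,\beta\in K_m(Y)$. Restriction to $Y\times\{\infty\}$ gives $\alpha=0$, and the second term vanishes on $Y\times\IA^1$.

Applying this one variable at a time, we obtain $K_{-1}(X_L\times\IA^r\times\Gm^s)=0$ for all $r$ and $s$. By Bass's fundamental theorem, $K_{-1-s}(X_L\times\IA^r)$ is a direct summand of this group. Thus all the terms of the simplicial spectrum $K(X_L\times\Delta^\bullet)\otimes\IQ$ are connective. Its realization $KH(X_L)\otimes\IQ$ is then connective, and $K_0(X_L)\to KH_0(X_L)$ is surjective. We conclude by~\eqref{eq:F}.
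\end{proof}

\section{Openness of total $\IQ$-factoriality}\label{sec:open}

The main point is that (D) and (V) extend across a Chow-trivial point.

\begin{prop}\label{prop:point}
Let $X$ be an equidimensional scheme of finite type over $k$, and let $x$ be a closed point. If $X\setminus\{x\}\subset X^\circ$ and $\cO^\hen_{X,x}$ is Chow-trivial, then $x\in X^\circ$.
\end{prop}

\begin{proof}
Only one irreducible component passes through $x$, so we may assume that $X$ is affine and irreducible, of dimension $n$. The motive $N_X$ is the direct image of a motive $N\in\DM(k)$ placed at $x$. By Lemma~\ref{lem:dual}, $N^\vee\cong N(n)[2n-1]$.

Let $L$ be an algebraically closed extension of $k$. Put $h_m=h_m(\Spec L,N_L)$ and $R=\cO^\hen_{X_L,x}$. The ring $R$ is Chow-trivial by Lemma~\ref{lem:field}. It is the colimit of the rings $\cO(W)$, where $W$ runs through the affine \'etale $X_L$-schemes having exactly one point over $x$.

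\par{\it First step. }
For every such $W$ we have $h_m(W,N_W)=h_m$. Passing to the colimit in~\eqref{eq:les}, we obtain an exact sequence
\[
h_1\to KH_0(R)\to\CH_*(R)\to h_0\to KH_{-1}(R)\to0.
\]
The image of $1$ spans $\CH_*(R)$. So $KH_0(R)$ is spanned by $1$ and by the image of $h_1$, and $h_0\to KH_{-1}(R)$ is bijective. The maps out of $h_1$ and $h_0$ factor through the corresponding groups of $X_L$, and $h_0\to KH_{-1}(X_L)$ is surjective. It follows that
\begin{equation}\label{eq:step1}
KH_0(X_L)\twoheadrightarrow KH_0(R)\qquad\text{and}\qquad
h_0\xrightarrow{\ \sim\ }KH_{-1}(X_L)\xrightarrow{\ \sim\ }KH_{-1}(R).
\end{equation}

\par{\it Second step. }
The sequence~\eqref{eq:F} gives a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
KH_0(X_L)&\to&F_0(X_L)&\to&K_{-1}(X_L)&\to&KH_{-1}(X_L)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
KH_0(R)&\to&F_0(R)&\to&K_{-1}(R)&\to&KH_{-1}(R).
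\end{array}
\]
By~\eqref{eq:step1}, the first vertical arrow is surjective and the last one is injective. Since $X_L\setminus\{x\}$ satisfies (V), the second one is bijective by Proposition~\ref{prop:F}(2). Hence the third one is injective. Now $K_{-1}$ of a henselian local ring is zero, by a theorem of Drinfeld~\cite[Theorem 3.7]{drinfeld}. So $K_{-1}(X_L)=0$.

\par{\it Third step. }
This holds for every $L$, so Lemma~\ref{lem:negK} applies. It gives $F_m(X)=0$ for $m\leq0$, and $X$ satisfies (V) by Proposition~\ref{prop:F}(1). It also gives $KH_m(X_L)=0$ for $m<0$. By~\eqref{eq:neg} and~\eqref{eq:step1}, we get $h_m=0$ for all $m\leq0$ and all $L$. Proposition~\ref{prop:weight} shows that $N=0$, which is condition (D).
\end{proof}

\begin{theorem}\label{theo:open}
The totally $\IQ$-factorial locus of a variety $X$ is the open subset $X^\circ$. Moreover, the local rings of smooth $X^\circ$-schemes and their strict henselizations are Chow-trivial.
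\end{theorem}

\begin{proof}
Let $T$ be affine, equidimensional and smooth over $X^\circ$. It satisfies (D) and (V), by~\ref{sub:N} and Lemma~\ref{lem:V}. So $KH_0(T)\to\CH_*(T)$ is bijective by~\eqref{eq:les}, and $K_0(T)\to KH_0(T)$ is surjective by Proposition~\ref{prop:F}(1). Let $R$ be a local ring of $T$ or its strict henselization. In the colimit over neighbourhoods we obtain a surjection $\IQ=K_0(R)\to\CH_*(R)$. This proves the second assertion, and shows that $X^\circ$ is totally $\IQ$-factorial.

It remains to see that $\cO^\sh_{X,p}$ is not Chow-trivial when $p$ is a generic point of $X\setminus X^\circ$. Suppose that it is. After shrinking $X$ around $p$, we may assume that $X\setminus X^\circ$ is the closure $Z$ of $p$, and that there are functions $t_1,\dots,t_s$ on $X$ inducing a separating transcendence basis of $k(p)$ over $k$. Let $k'$ be an algebraic closure of $k(t_1,\dots,t_s)$, and put $X'=X\times_{\IA^s}\Spec k'$. By base change, $X'$ satisfies (D) and (V) outside the finitely many closed points lying over $p$. Let $x$ be one of them, and remove the others.

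The ring $\cO^\hen_{X',x}$ is obtained from $\cO^\sh_{X,p}$ by a purely inseparable extension of scalars, which is trivial in characteristic zero. Such an extension does not change rational Chow groups, so $\cO^\hen_{X',x}$ is Chow-trivial. Proposition~\ref{prop:point}, applied over $k'$, shows that $X'$ satisfies (D) and (V) at $x$.

By Lemma~\ref{lem:V}(3), $X$ satisfies (V) at $p$. The motive $N_X$ is supported on $Z$, and it vanishes at the geometric point $x$ over $p$. By~\ref{sub:DM} it vanishes on a dense open subset of $Z$, hence in a neighbourhood of $p$ in $X$. Thus $p\in X^\circ$, a contradiction.
\end{proof}

\subsection{}
The first theorem of the introduction follows. Its condition (4) says that $X=X^\circ$. Theorem~\ref{theo:open} gives $(2)\Rightarrow(4)\Rightarrow(3)$, and Lemma~\ref{lem:closed} gives $(1)\Rightarrow(2)$. Finally $(3)\Rightarrow(1)$, because a henselization is a colimit of local rings of \'etale $X$-schemes.

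\begin{cor}\label{cor:conseq}
Let $X$ be a variety of dimension $n$ whose henselizations at closed points are Chow-trivial.
\begin{enumerate}
\item For every prime $\ell$ invertible in $k$, $X$ is a $\IQ_\ell$-homology manifold. If $k=\IC$, the link of every point is a rational homology sphere.
\item The groups $\CH_{n-i}(X)$ form a graded ring, which is contravariant for all morphisms between such varieties and is the usual Chow ring when $X$ is smooth.
\item If $X$ is proper, its motive is a Chow motive.
\end{enumerate}
\end{cor}

\begin{proof}
The morphism $\eta_X$ is an isomorphism. The $\ell$-adic realization commutes with the six operations~\cite[\S7.2]{CD3}, whence (1). Assertion (2) follows from $\CH_{n-i}(X)\cong\Hom(\IQ_X,\IQ_X(i)[2i])$. If $a\colon X\to\Spec k$ is proper, then $a_*\IQ_X=a_!a^*\IQ$ has weights $\leq0$, while $a_*a^!\IQ$ has weights $\geq0$~\cite{hebert}. They differ by the twist $(n)[2n]$, so both are pure of weight zero.
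\end{proof}

\begin{rem}
At an isolated singular point $x$, total $\IQ$-factoriality is a condition on the single ring $\cO^\hen_{X,x}$. In general the generizations of $x$ have to be included if the condition is to be open. Consider the complex surface $z^2=tw^2$. Its henselization at the origin has a regular local normalization, and is therefore Chow-trivial. At the other points of the singular line there are two branches.
\end{rem}

\begin{rem}
The Grothendieck group of an excellent henselian local ring injects into that of its completion~\cite{KK}. So $X$ is totally $\IQ$-factorial as soon as its complete local rings at closed points satisfy $G_0(\widehat\cO_{X,x})=\IQ$.
\end{rem}

\section{The totally $\IQ$-factorial locus of a product}\label{sec:prod}

\begin{theorem}\label{theo:prod}
For any two varieties $X$ and $Y$, the totally $\IQ$-factorial locus of $X\times Y$ is the product of those of $X$ and $Y$.
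\end{theorem}

\begin{proof}
By Theorem~\ref{theo:open}, we have to show that $(X\times Y)^\circ=X^\circ\times Y^\circ$. Put $P=X^\circ\times Y^\circ$ and $d=\dim P$. The variety $P$ satisfies (V) by Lemma~\ref{lem:V}(2). By the K\"unneth formula of~\ref{sub:DM}, $\eta_X\boxtimes\eta_Y$ induces an isomorphism $\IQ_P\to\omega_P(-d)[-2d]$. The morphisms between these two objects form the line $\CH_d(P)$, so $\eta_P$ is an isomorphism too. Hence $P\subset(X\times Y)^\circ$.

Conversely, let $(x,y)$ be a closed point of $(X\times Y)^\circ$. This open set also contains a point $(x,y')$ with $y'$ a smooth point of $Y$, and the projection to $X$ is smooth there. Conditions (D) and (V) descend along smooth surjections, by~\ref{sub:DM}, \ref{sub:N} and Lemma~\ref{lem:V}(3). So $x\in X^\circ$, and in the same way $y\in Y^\circ$.
\end{proof}

\begin{cor}
Let $x\in X$ and $y\in Y$ be isolated singular points whose henselian local rings are Chow-trivial. Then $(x,y)$ has a neighbourhood in $X\times Y$ all of whose local rings and strict henselizations are Chow-trivial.
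\end{cor}

\begin{rem}
Some hypothesis on $k$ is needed. Over the algebraic closure of a finite field, the henselizations of the cone over a smooth plane cubic have torsion class groups, so they are Chow-trivial. This cone is not a $\IQ_\ell$-homology manifold, and its square is not $\IQ$-factorial~\cite[\S6]{BGS}.
\end{rem}

\section{Zariski local rings of a product}\label{sec:zar}

\subsection{}
In this section $k=\IC$. Let $\Phi(x_0,x_1;y_0,y_1)$ be a very general form of bidegree $(4,6)$, and let $V$ be the double cover of $\IP^1\times\IP^1$ branched along $\Phi=0$. It is a smooth surface with $h^1(\cO_V)=0$ and $h^2(\cO_V)=2$. The two projections $f,g\colon V\to\IP^1$ have general fibres of genus $2$ and $1$ respectively. The coefficients of $\Phi$ are algebraically independent over $\IQ$, so the geometric generic fibre of $f$ is a generic curve of genus $2$. Its Jacobian is therefore simple.

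Put $H_1=f^*\cO(1)$ and $H_2=g^*\cO(1)$. Then $\Pic(V)=\IZ H_1\oplus\IZ H_2$. Indeed, $V$ is a very general quadric section of the projective cone $Q$ over $(\IP^1\times\IP^1,\cO(2,3))$, and the canonical sheaf of $Q$ twisted by $\cO_Q(2)$ is globally generated. Under this condition $\Cl(Q)\to\Cl(V)$ is an isomorphism, by Ravindra and Srinivas~\cite[Theorem 1]{RS}.

Consider the hypersurfaces of $\IA^4$
\[
X\colon\ w^2=\Phi(1,s;y_0,y_1),\qquad\qquad Y\colon\ v^2=\Phi(x_0,x_1;1,t),
\]
and the lines $S=\{y_0=y_1=w=0\}\subset X$ and $S'=\{x_0=x_1=v=0\}\subset Y$. The complement $X\setminus S$ is the $\Gm$-torsor attached to $H_2$ over $V_0=f^{-1}(\IA^1)$. Likewise, $Y\setminus S'$ is the $\Gm$-torsor attached to $H_1$ over $g^{-1}(\IA^1)$.

\begin{theorem}
The varieties $X$ and $Y$ are factorial, and all their local rings are Chow-trivial. For every point $z\in S\times S'$, one has $\CH^2(\cO_{X\times Y,z})\neq0$.
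\end{theorem}

\begin{proof}
{\it First step. }
We treat $X$, the case of $Y$ being the same. It is a hypersurface which is smooth outside a line, so it is normal. Its class group is $\Pic(V_0)/\IZ H_2=0$. Its local rings at smooth points are Chow-trivial. Let $x$ be a closed point of $S$, with coordinate $s_0$. The class of the closed point of $\Spec\cO_{X,x}$ is rationally zero, so only curves remain to be considered.

The group $\CH_1(X)$ is spanned by $[S]$ and by the closures of the fibres of $X\setminus S\to V_0$. We have $[S]=0$, since $S$ is the support of the divisor of $y_1$ on the surface $y_0=0$. Every point of $V_0$ is rationally equivalent to a zero-cycle which avoids $f^{-1}(s_0)$, and the closures of the fibres over such a cycle avoid $x$. So $\cO_{X,x}$ is Chow-trivial, and so are its localizations.

\par{\it Second step. }
By localization, it suffices to treat the generic point $\xi$ of $S\times S'$. Suppose that $\CH^2(\cO_{X\times Y,\xi})=0$. The generic fibre $Z$ of $(s,t)\colon X\times Y\to\IA^2$ is the spectrum of a positively graded algebra over $\IC(s,t)$, with vertex $\xi$. By assumption, $\CH^2(Z)$ is spanned by subvarieties $\Gamma$ which avoid the vertex. For such a $\Gamma$, the closure in $Z\times\IA^1$ of $\{(z,\lambda):\lambda\neq0,\ \lambda\cdot z\in\Gamma\}$ has fibre $\Gamma$ at $\lambda=1$ and empty fibre at $\lambda=0$. By homotopy invariance $[\Gamma]=0$. Thus $\CH^2(Z)=0$.

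Let $C\times C'$ be the generic fibre of $f\times g\colon V\times V\to\IP^1\times\IP^1$. An open subset of $Z$ is the $\Gm^2$-torsor over $C\times C'$ attached to $p_1^*H_2$ and $p_2^*H_1$. It follows that
\[
\CH^2(C\times C')=p_1^*H_2\cdot\CH^1(C\times C')+p_2^*H_1\cdot\CH^1(C\times C').
\]
Applying this to the restriction of the diagonal $\Delta\subset V\times V$, we obtain in $\CH^2(V\times V)$ a relation
\begin{equation}\label{eq:diag}
\Delta=p_1^*H_2\cdot D_1+p_2^*H_1\cdot D_2+\sum_jc_j\Gamma_j.
\end{equation}
Here $D_1$ and $D_2$ are $\IQ$-divisors, and the $\Gamma_j$ are irreducible surfaces which do not dominate $\IP^1\times\IP^1$.

\par{\it Third step. }
Call a class in $\CH^2(V\times V)$ \emph{degenerate} if it is a combination of surfaces none of which dominates both factors. As in Mumford's argument~\cite{mumford,BS}, a degenerate class acts by zero on $H^0(V,\Omega^2_V)$. This space is non-zero, so $\Delta$ is not degenerate. We reach a contradiction by showing that each term on the right of~\eqref{eq:diag} is degenerate. For the first two terms, this follows from $\Pic(V\times V)=p_1^*\Pic(V)\oplus p_2^*\Pic(V)$.

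Let $\Gamma$ be one of the $\Gamma_j$, and assume that it dominates both factors. Its image in $\IP^1\times\IP^1$ is then a curve $B$ which dominates both copies of $\IP^1$. The fibre of $f\times g$ over the generic point of $B$ is a product $C_B\times C'_B$ of smooth curves, on which $\Gamma$ cuts out a divisor. The Jacobian of $C_B$ is geometrically simple of dimension $2$, and $C'_B$ has genus $1$. So there is no non-zero homomorphism between the two Jacobians, and a multiple of this divisor is linearly equivalent to $p_1^*\mathfrak a+p_2^*\mathfrak b$, for divisors $\mathfrak a$ on $C_B$ and $\mathfrak b$ on $C'_B$.

Hence $[\Gamma]$ is a combination of the closure of $p_1^*\mathfrak a$, the closure of $p_2^*\mathfrak b$, and components of closed fibres of $f\times g$. Each of these surfaces is mapped into a curve by one of the two projections. So $[\Gamma]$ is degenerate.
\end{proof}

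\begin{rem}
The product $X\times Y$ is factorial, by~\cite[\S5]{BGS}. There is no conflict with Theorem~\ref{theo:prod}: at a general point of $S$, the transversal singularity of $X$ is a cone over a curve of genus $2$, so $X$ is not a rational homology manifold.
\end{rem}

\end{document}
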